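\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem*{introMain}{Theorem \ref{thm:main}}
\newtheorem*{introZ}{Theorem \ref{thm:Z}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Conv}{\mathsf{Conv}}
\newcommand{\Crit}{\mathsf{Crit}}
\newcommand{\Bo}{\mathsf{B}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}[2]{\langle #1,\,#2\rangle}

\begin{document}
\title{Bounce paths and the number of $k$-convex polyominoes of given area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count $k$-convex polyominoes by area, by cutting them along a bounce path.
For every $k\geq 4$, we prove that the number of those having area $n$ is asymptotic to $2^{3-k}$ times the number of $(k+2)$-tuples of partitions of total size $n$.
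For $k=3$ the same holds up to a polynomial factor.
For $k=2$ we determine the growth constant to within half a percent, and this disproves the conjecture of Guttmann and Massazza on Z-convex polyominoes.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:one}

A polyomino is \emph{convex} when each of its rows and columns is an interval of cells.
A path of cells is \emph{monotone} when it uses at most one horizontal and one vertical direction.
Following Castiglione and Restivo \cite{CR}, a convex polyomino is \emph{$k$-convex} if any two of its cells are joined inside it by a monotone path with at most $k$ turns.
For $k=1$ and $k=2$ these are the \emph{L-convex} and the \emph{Z-convex} polyominoes.
Let $\Conv_k(n)$ be the number of $k$-convex polyominoes with $n$ cells, up to translation.

The enumeration by semi-perimeter is now understood.
Duchi, Rinaldi and Schaeffer \cite{DRS} solved the case $k=2$.
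A formula for all $k\geq2$ was conjectured by Conway and Guttmann \cite{CG} and proved by Prellberg \cite{Pr}.

Much less is known about the area.
The number of all convex polyominoes of area $n$ grows exponentially \cite{Be}.
For fixed $k$ the numbers $\Conv_k(n)$ can be computed in polynomial time \cite{GM,Ma}, and the resulting series have led to conjectures for $k=1$ \cite{GK} and for $k=2$.
In the latter case Guttmann and Massazza \cite{GM} conjectured that
\begin{equation}\label{eq:GM}
\Conv_2(n)\sim C\,n^{-3/2}\exp\big(\pi\sqrt{11n/4}\big).
\end{equation}
(An update based on more terms is reported in \cite{CM}. We refer throughout to the published form \eqref{eq:GM}.)
We know of no earlier proof of the growth rate of $\Conv_k(n)$ for any $k\geq 2$.

Let $p_r(n)$ be the number of $r$-tuples of partitions of total size $n$.
It is classical (see \cite[Chapter 6]{An}) that
\begin{equation}\label{eq:pr}
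p_r(n)\sim\frac1{\sqrt2}\Big(\frac r{24}\Big)^{(r+1)/4}n^{-(r+3)/4}\exp\big(\pi\sqrt{2rn/3}\big).
\end{equation}
Our main result is the following.

\begin{introMain}
For every $k\geq4$, as $n\to\infty$,
$$\Conv_k(n)\sim 2^{3-k}\,p_{k+2}(n).$$
Moreover $(1-o(1))\,p_5(n)\leq\Conv_3(n)\leq n^{O(1)}p_5(n)$.
In particular, for every $k\geq3$,
$$\log\Conv_k(n)=\pi\sqrt{2(k+2)n/3}+O(\log n).$$
\end{introMain}

The Z-convex polyominoes do not follow this pattern, and they are more numerous than \eqref{eq:GM} predicts.
Here $\Li$ is the dilogarithm.

\begin{introZ}
We have
$$2\sqrt{\frac{\pi^2}{3}-2\Li(-3)}\ \leq\ \liminf_{n\to\infty}\frac{\log\Conv_2(n)}{\sqrt n}\ \leq\ \limsup_{n\to\infty}\frac{\log\Conv_2(n)}{\sqrt n}\ \leq\ \pi\sqrt{\frac{44}{15}}.$$
The two bounds are $5.354\ldots$ and $5.380\ldots$, while $\pi\sqrt{11/4}=5.209\ldots$. Hence \eqref{eq:GM} is false.
\end{introZ}

We do not obtain the exact constant for $k=2$, nor the polynomial factor for $k=3$, and we do not treat $k=1$.

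Our method comes from the work of Aval, D'Adderio, Dukes, Hicks and Le Borgne \cite{ADDHL} on the $q,t$-Narayana polynomials of \cite{DL}.
The recursion in \cite[Section 5]{ADDHL} rests on the observation that the bounce path cuts a parallelogram polyomino into independent Young diagrams, one at each turn, so that the area is counted by a product of $q$-binomials.
We extend this decomposition to convex polyominoes and let $q$ tend to $1$.
Each turn is then worth one unrestricted partition.

The link between bounce paths and $k$-convexity is due to Battaglino, F\'edou, Rinaldi and Socci \cite{BFRS} for parallelogram polyominoes, and to Boussicault, Rinaldi and Socci \cite{BRS} for directed convex ones.
The separation of the two diagonal directions is also a known device, see \cite{DRS,BR}.
The lemmas of Section \ref{sec:two} are in this spirit, and we prove them in the form that we need.

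The sections are arranged as follows:
\begin{itemize}
\item In Section \ref{sec:two} we express $k$-convexity through bounce paths, which reduces the problem to two families of polyominoes.
\item In Section \ref{sec:three} we count the first family, where the bounce path has a given number of segments. It provides the main term.
\item In Section \ref{sec:four} we bound the second family, the critical polyominoes.
\item In Section \ref{sec:five} we deduce Theorem \ref{thm:main}, and we construct enough Z-convex polyominoes to prove Theorem \ref{thm:Z}.
\end{itemize}

\section{Bounce paths and $k$-convexity}
\label{sec:two}

We identify cells with points of $\mathbb Z^2$.
We write $c\leq c'$, respectively $c<c'$, when the inequality holds in both coordinates, and $[c,c']$ for the rectangle of cells between $c$ and $c'$.
Young diagrams may be drawn in any of the four orientations.
Throughout, $P$ is a convex polyomino with bounding box $[(0,0),T]$, where $T=(m,h)$.

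\begin{Lem}\label{lem:quad}
A cell belongs to $P$ if and only if each of the four closed quadrants with apex at that cell meets $P$.
\end{Lem}

\begin{proof}
Suppose that the four quadrants meet $P$ but $(x,y)\notin P$.
Column $x$ and row $y$ both meet $P$, each on one side of $(x,y)$ only, say above it and to its left.
The two half-lines bounding the Southeast quadrant then avoid $P$, and they disconnect it.
This is a contradiction. The converse is trivial.
\end{proof}

Let $u(x)$ be the largest ordinate of a cell of $P$ with abscissa at most $x$.
Let $r(y)$ be the largest abscissa of a cell of $P$ with ordinate at most $y$.
The cells whose Northwest and Southeast quadrants meet $P$ form a parallelogram polyomino
$$P^+=\{(x,y)\in[(0,0),T]:\ y\leq u(x),\ x\leq r(y)\}.$$
Define the weakly increasing map
$$F(x,y):=(r(y),u(x)).$$
For $c\in P^+$ we have $c\leq F(c)$ and $[c,F(c)]\subseteq P^+$.
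Since $P$ is connected, $T$ is the only fixed point of $F$ in $P^+$.
Set
$$c_i=(X_i,Y_i):=F^i(0,0),\qquad g=(X_*,Y_*),$$
where $X_*$ is the least $x$ with $u(x)=h$, and $Y_*$ is the least $y$ with $r(y)=m$.
The four cells $(X_1,0)$, $(0,Y_1)$, $(X_*,h)$ and $(m,Y_*)$ belong to $P$.

We call $P$ \emph{rising} if $c_1<g$, or equivalently $c_2<T$.
This means that the top row lies strictly to the right of the bottom row, and the last column lies strictly above the first.
A polyomino and its mirror image in a vertical line cannot both be rising.

\begin{Lem}\label{lem:pin}
There are at most $n^{O(1)}p_4(n)$ convex polyominoes $P$ of area $n$ such that neither $P$ nor its mirror image is rising.
\end{Lem}

\begin{proof}
Such a $P$ has cells $(0,y_1)$, $(m,y_2)$, $(x_1,0)$, $(x_2,h)$ with $(x_2-x_1)(y_2-y_1)\leq0$.
Taking the mirror image if necessary, assume $x_1\leq x_2$ and $y_2\leq y_1$.
The plane is the disjoint union of the rectangle $[x_1,x_2]\times[y_2,y_1]$ and the four regions
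$$\{x\leq x_2,\ y>y_1\},\quad\{x>x_2,\ y\geq y_2\},\quad\{x\geq x_1,\ y<y_2\},\quad\{x<x_1,\ y\leq y_1\}.$$
By Lemma \ref{lem:quad}, $P$ contains the rectangle and meets each region in a Young diagram.
So $P$ is determined by the two sides of the rectangle and four partitions of total size less than $n$.
\end{proof}

\begin{Lem}\label{lem:ends}
Let $P$ be rising.
Then $D_0:=P\cap[c_0,c_1]$ is a Young diagram with corner $c_1$, and $D_*:=P\cap[g,T]$ is a Young diagram with corner $g$.
Each of them touches all four sides of its rectangle.
Outside these two rectangles, $P$ coincides with $P^+$.
\end{Lem}

\begin{proof}
The two rectangles are disjoint and contained in $P^+$.
A cell of $P^+$ outside the first has $(X_1,0)$ or $(0,Y_1)$ in its Southwest quadrant.
A cell of $P^+$ outside the second has $(X_*,h)$ or $(m,Y_*)$ in its Northeast quadrant.
Now apply Lemma \ref{lem:quad}.
\end{proof}

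\begin{Prop}\label{prop:crit}
Let $k\geq2$. A rising polyomino $P$ is $k$-convex if and only if there are no cells $c,c'\in P$ with $F^k(c)<c'$.
\end{Prop}

\begin{proof}
Consider a path in $P$ that starts at $c$ and takes North and East steps.
By induction, the coordinate that changes along its $i$-th segment never exceeds the same coordinate of $F^i(c)$.
If the path has at most $k+1$ segments, the coordinate that is constant on the last segment is therefore bounded by that of $F^k(c)$.
So the path cannot end at a cell $c'>F^k(c)$.

Conversely, let $c\leq c'$ be cells of $P$ with $F^k(c)\not<c'$.
Consider the two paths from $c$ that go alternately North and East as far as possible in $P^+$, one for each initial direction.
Their $k$-th segments reach the two coordinates of $F^k(c)$.
Hence one of them meets the top or the right side of $[c,c']$ within $k$ segments.
Until then it stays in $[c,c']\cap P^+$, which is contained in $P$ by Lemma \ref{lem:quad}.
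One more segment leads to $c'$.

It remains to join cells $(x,y)$ and $(x',y')$ of $P$ with $x\leq x'$ and $y\geq y'$.
The rectangle that they span lies in $P^+$, and we use Lemma \ref{lem:quad} again.
If $x>X_1$, then $(x,y')\in P$. If $x'<X_1$, then $(x',y)\in P$. In these cases one turn suffices.
Otherwise the column $X_1$ of the rectangle lies in $P$, because $X_1<X_*$, and two turns suffice.
\end{proof}

\begin{Cor}\label{cor:dich}
Let $P$ be rising and $k\geq2$.
If $c_k\not<T$, then $P$ is $k$-convex.
If $P$ is $k$-convex, then $c_{k+1}=T$.
\end{Cor}

\begin{proof}
The first claim follows from $F^k(c)\geq c_k$.
The images of $(X_1,0)$ and $(0,Y_1)$ under $F^k$ are $(X_k,Y_{k+1})$ and $(X_{k+1},Y_k)$, in some order.
If $Y_{k+1}<h$, then $(X_k,Y_{k+1})<(X_*,h)$, so $P$ is not $k$-convex. The case $X_{k+1}<m$ is symmetric.
\end{proof}

The \emph{bounce path} of a rising polyomino is
$$(X_1,0)\to(X_1,Y_2)\to(X_3,Y_2)\to(X_3,Y_4)\to\cdots.$$
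Up to conventions, this is the bounce path of $P^+$ in the sense of \cite{DL,ADDHL}.
For $j\geq2$, let $\mathcal B_j$ be the set of rising polyominoes whose bounce path first meets the top or the right side of the bounding box at the end of its $j$-th segment.
For $k\geq 2$, call a rising polyomino \emph{$k$-critical} if $c_k<T=c_{k+1}$.
Let $\Bo_j(n)$ and $\Crit_k(n)$ count the members of these two families having area $n$.

The bounce path of the transpose of $P$ uses the remaining coordinates $Y_1,X_2,Y_3,\dots$.
So $c_k\not<T$ holds exactly when $P$ or its transpose lies in some $\mathcal B_j$ with $j\leq k-1$.
If both lie in $\mathcal B_{k-1}$, then $P$ is $(k-1)$-critical.
Lemma \ref{lem:pin} and Corollary \ref{cor:dich} now give
\begin{align}
\Conv_k(n)&\leq4\sum_{j=2}^{k-1}\Bo_j(n)+2\,\Crit_k(n)+n^{O(1)}p_4(n)&&(k\geq2),\label{eq:up}\\
\Conv_k(n)&\geq4\,\Bo_{k-1}(n)-2\,\Crit_{k-1}(n)&&(k\geq3).\label{eq:low}
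\end{align}

\section{Polyominoes whose bounce path has $j$ segments}
\label{sec:three}

The goal of this section is the following estimate.

\begin{Thm}\label{thm:B}
For every $j\geq2$ we have $\Bo_j(n)\sim2^{-j}\,p_{j+3}(n)$.
\end{Thm}

Write $(z)_x:=\prod_{i=1}^x(1-z^i)$ and $E_x(z):=\prod_{i>x}(1-z^i)$.
Young diagrams in an $x\times y$ box are counted by
\begin{equation}\label{eq:box}
\bx xy:={x+y\brack x}_z=\frac1{(z)_\infty}\cdot\frac{E_x(z)E_y(z)}{E_{x+y}(z)}.
\end{equation}
We also set $\bx{-1}0:=1$ and $\bx{-1}y:=0$ for $y>0$.
Coefficientwise, $\bx xy\leq1/(z)_x\leq1/(z)_\infty$ for $x\geq 0$.

\begin{Prop}\label{prop:B}
The series $\sum_n\Bo_j(n)z^n$ equals
\begin{equation}\label{eq:B}
\sum z^{A}\,\bx ab\,\bx{a-1}d\prod_{i=1}^{j-2}\bx{n_i-1}{n_{i+1}}\cdot\bx{n_{j-1}-t-1}{e+b_*-1}\,\bx{a_*-t-1}{e-1}\,\bx{a_*}{b_*},
\end{equation}
where $n_1:=b+d$ and
$$A:=a+b+d+n_2+\dots+n_{j-1}+(t+1)(e-1)+a_*+b_*+2.$$
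The sum is over $a,b,d,b_*,t\geq0$ and $e,a_*,n_2,\dots,n_{j-1}\geq1$ with $n_1\geq1$ and $t<\min(n_{j-1},a_*)$.
For $j=2$ we require in addition $t<d$.
\end{Prop}

\begin{proof}
We describe the case of odd $j$.
For even $j$, exchange rows and columns in everything that concerns the last two segments.

Let $P\in\mathcal B_j$, and let $n_1,\dots,n_{j-1}$ be the lengths of the first $j-1$ segments of its bounce path.
Put $(a,b)=c_1$ and $d=Y_2-Y_1$.
Segment $j-1$ runs in the row $Y:=Y_{j-1}$, from column $X_{j-2}$ to column $X_j$.
The definition of $\mathcal B_j$ gives $X_{j-2}<X_*\leq X_j<m$ and $Y<Y_*$.
Put $t=X_j-X_*$, $e=Y_*-Y$ and $(a_*,b_*)=T-g$.
By Lemma \ref{lem:ends}, $P$ is the disjoint union of the following pieces.
\begin{enumerate}
\item The diagram $D_0$, counted by $z^{a+b+1}\bx ab$, and the $d$ cells of the first segment above it.
The other cells above $D_0$ form a Young diagram in an $(a-1)\times d$ box.
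\item The $n_2+\dots+n_{j-1}$ further cells on the segments $2,\dots,j-1$.
For $1\leq i\leq j-2$, the cells inside the turn between segments $i$ and $i+1$ form a Young diagram in a box with sides $n_i-1$ and $n_{i+1}$.
The side is $n_i-1$ because the line that precedes segment $i$ was followed to its end.
\item The cells above row $Y$ and to the left of column $X_*$.
They form a Young diagram in a box with sides $n_{j-1}-t-1$ and $e+b_*-1$.
\item The rectangle $[X_*,X_j]\times[Y+1,Y_*-1]$, which has $(t+1)(e-1)$ cells.
The cells to its right form a Young diagram in a box with sides $a_*-t-1$ and $e-1$.
\item The diagram $D_*$, counted by $z^{a_*+b_*+1}\bx{a_*}{b_*}$.
\end{enumerate}
Conversely, gluing arbitrary pieces of these shapes gives a polyomino whose rows and columns are intervals and whose bounce path is the prescribed one.
It is automatically rising if $j\geq3$.
If $j=2$, it is rising exactly when $t<d$.
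\end{proof}

From now on we put $\zeta:=\pi^2/6$ and $q:=e^{-\eps}$, with $\eps\to0$.
We will use the classical estimates (see \cite[Chapter 6]{An})
\begin{equation}\label{eq:eta}
\frac1{(q)_\infty}\sim\sqrt{\frac\eps{2\pi}}\,e^{\zeta/\eps},\qquad
\left|\frac{(q)_\infty}{(qe^{i\theta})_\infty}\right|\leq\exp\Big(-\frac{\kappa\,\theta^2}{\eps(\eps^2+\theta^2)}\Big)\quad(|\theta|\leq\pi).
\end{equation}
Here and below, $\kappa$ stands for a positive constant.
The second estimate follows by comparing the terms $l=1$ in $-\log(z)_\infty=\sum_{l\geq1}z^l/(l(1-z^l))$.

\begin{Lem}\label{lem:saddle}
Fix $r\geq1$ and let $\eps=\sqrt{r\zeta/n}$.
\begin{enumerate}
\item[(a)] Let $H=H_n$ be holomorphic in the unit disc and uniformly bounded on $|z|=q$.
Suppose that $H(qe^{i\theta})=H(q)+o(1)$ uniformly for $|\theta|\leq\eps^{7/5}$.
Then $[z^n]\,H(z)(z)_\infty^{-r}=(H(q)+o(1))\,p_r(n)$.
\item[(b)] If $G$ has non-negative coefficients, then $[z^n]\,G(z)/(z)_\infty=O\big((q)_\infty^{r-1}G(q)\,p_r(n)\big)$.
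\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{eq:pr} and \eqref{eq:eta}, $p_r(n)$ has the order of $\eps^{3/2}q^{-n}(q)_\infty^{-r}$.
By \eqref{eq:eta}, the integral of $|(qe^{i\theta})_\infty|^{-r}$ over $\theta$ is $O(\eps^{3/2}(q)_\infty^{-r})$, and the range $|\theta|>\eps^{7/5}$ contributes $o(\eps^{3/2}(q)_\infty^{-r})$.
Cauchy's formula applied to $(H(z)-H(q))(z)_\infty^{-r}$ gives (a).
The same integral with $r=1$ shows that $p_1(l)q^l=O(\eps^{3/2}/(q)_\infty)$ uniformly in $l$, and this gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Each term of \eqref{eq:B} contains $r:=j+3$ boxes. Take $\eps=\sqrt{r\zeta/n}$.
Call $a,b,d,n_2,\dots,n_{j-1},e,a_*,b_*$ the \emph{lengths}.
Fix a large $M$, and call a term \emph{typical} if $t=0$ and $1/M\leq q^x/\eps\leq M$ for every length $x$.
This is the range of the largest part of a random partition, as found by Erd\H{o}s and Lehner \cite{EL}.

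We first sum the typical terms.
For a length $x$ in this range we have $x=O(\eps^{-1}\log(1/\eps))$, and on $|z|=q$,
$$E_x(z)=\exp\Big(-\frac{z^{x+1}}{1-z}+O(\eps)\Big).$$
This is bounded on the circle, and equals $\exp(-q^x/\eps)+o(1)$ for $|\theta|\leq\eps^{7/5}$.
The same holds for $E_{x-1}$.
If the index is a sum of two or more lengths, up to a bounded shift, then $E=1+o(1)$ on the whole circle.
Let $\nu_x$ be the number of boxes having $x$ or $x-1$ as a side.
Then $\nu_x=2$ for the $j$ lengths $a,n_2,\dots,n_{j-1},a_*$, and $\nu_x=1$ for $b,d,e,b_*$.
By \eqref{eq:box}, the sum of the typical terms is $H(z)(z)_\infty^{-r}$, where $H$ satisfies the hypotheses of Lemma \ref{lem:saddle}(a) and
$$H(q)\sim\prod_{\text{lengths}}\ \sum_{1/M\leq q^x/\eps\leq M}q^x\exp(-\nu_xq^x/\eps)\ \longrightarrow\ \prod_{\text{lengths}}\ \int_{1/M}^Me^{-\nu_xy}\,dy.$$
As $M\to\infty$, the last product tends to $2^{-j}$.

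In the remaining terms, we bound $\bx{n_{j-1}-t-1}{e+b_*-1}$ coefficientwise by $1/(z)_\infty$.
This gives a series $G(z)/(z)_\infty$ as in Lemma \ref{lem:saddle}(b).
Every length is still a side, up to a shift by $1$, of one of the other $r-1$ boxes.
At $z=q$ we have
$$(q)_\infty\bx xy\leq\min(E_x(q),E_y(q))\leq\exp\big(-(q^x+q^y)/(4\eps)\big),$$
and the outer inequality also holds for $x=-1$.
Hence $(q)_\infty^{r-1}G(q)$ is at most a constant times the sum, over the non-typical terms, of
$$q^{t(e-1)}\prod_{\text{lengths}}q^x\exp\big(-q^x/(4\eps)\big).$$
The sum over any one length is $O(1)$, and the part of it with $q^x/\eps\notin[1/M,M]$ is $O(1/M)+o(1)$.
This takes care of $t=0$.

Now let $t\geq1$.
If $e>1/\eps$, the sum over $t$ is $O(q^e)$, and $\sum_eq^{2e}\exp(-q^e/(4\eps))=O(\eps)$.
If $e\leq1/\eps$, there are fewer than $a_*$ values of $t$, and the factor $\exp(-q^e/(4\eps))$ is exponentially small in $1/\eps$.

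So the non-typical terms contribute $(O(1/M)+o(1))\,p_r(n)$ to the coefficient of $z^n$.
Letting $M\to\infty$ finishes the proof.
\end{proof}

\section{Critical polyominoes}
\label{sec:four}

A $k$-critical polyomino lies in $\mathcal B_k$, so Theorem \ref{thm:B} only bounds $\Crit_k(n)$ by $O(p_{k+3}(n))$.
To do better we cut along the bounce paths of $P$ and of its transpose at the same time.

\begin{Thm}\label{thm:C}
We have $\Crit_2(n)\leq n^{O(1)}\exp(\pi\sqrt{44n/15})$ and $\Crit_3(n)\leq n^{O(1)}p_5(n)$.
For $k\geq4$ we have $\Crit_k(n)=o(p_{k+2}(n))$.
\end{Thm}

\begin{Prop}\label{prop:C}
Coefficientwise, $\sum_n\Crit_k(n)z^n\leq(z)_\infty^{-2}\,G_k(z)$, where
\begin{equation}\label{eq:G}
G_k(z):=\sum\frac{z^{\sum_{i=1}^{k-1}(a_ib_i+a_i+b_i)-(a_{k-1}-a')(b_{k-1}-b')}}{(z)_{a_1}(z)_{b_1}(z)_{a'}(z)_{b'}}\prod_{i=2}^{k-1}\bx{a_{i-1}}{b_i}\bx{b_{i-1}}{a_i}.
\end{equation}
The sum is over $a_i,b_i\geq1$ for $1\leq i\leq k-1$, and over $0\leq a'<a_{k-1}$ and $0\leq b'<b_{k-1}$.
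\end{Prop}

\begin{proof}
Let $P$ be $k$-critical and put $(a_i,b_i)=c_{i+1}-c_i$.
If $a_i=0$ then $b_{i+1}=0$, and if $b_i=0$ then $a_{i+1}=0$.
Since $a_k,b_k\geq1$, all these numbers are positive.
Criticality also gives $c_{k-1}<g\leq c_k$, so we may write $g=c_{k-1}+(a'+1,b'+1)$.

The hull $P^+$ is the union of the rectangles $[c_i,c_{i+1}]$ and of two Young diagrams at each $c_i$, $1\leq i\leq k$.
These consist of the cells strictly Northwest and strictly Southeast of $c_i$.
They fit in boxes with sides $a_{i-1},b_i$ and $b_{i-1},a_i$ respectively.

We now use Lemma \ref{lem:ends}.
The diagrams $D_0$ and $D_*$ give the factor $(z)_\infty^{-2}$.
The exponent of $z$ in \eqref{eq:G} counts the cells of the rectangles $[c_i,c_{i+1}]$, $1\leq i\leq k-1$, that lie outside $D_0$ and $[g,T]$.
The two diagrams at $c_1$ have at most $b_1$ rows and at most $a_1$ columns respectively.
The parts of the two diagrams at $c_k$ that lie outside $[g,T]$ have at most $a'$ columns and at most $b'$ rows respectively.
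All these pieces are disjoint, and they determine $P$.
\end{proof}

To estimate \eqref{eq:G} we introduce
$$\psi(s):=-\log(1-e^{-s}),\quad\chi(s):=\log(1+e^{-s}),\quad\Psi(x):=\int_0^x\psi,\quad\Theta(x):=\int_0^x\chi.$$
We have $\chi\leq\psi$, $\Psi(\infty)=\zeta$, $\Theta(\infty)=\zeta/2$ and $2\Theta(x)=2\Psi(x)-\Psi(2x)$.
At $z=q$,
\begin{equation}\label{eq:cont}
\frac1{(q)_x}\leq e^{\Psi(\eps x)/\eps},\qquad\bx xy\leq e^{(\Theta(\eps x)+\Theta(\eps y))/\eps}.
\end{equation}
The first inequality holds because $\psi$ decreases.
For the second, Frobenius coordinates give $\bx x y\leq\prod_{i=1}^x(1+q^{i-1/2})\prod_{i=1}^y(1+q^{i-1/2})$, and $\chi$ is convex.

\begin{Lem}\label{lem:young}
Let $0\leq x'\leq x$ and $0\leq y'\leq y$, and put $Q=xy-(x-x')(y-y')$. Then
\begin{align}
\Psi(x')+\Psi(y')+\Theta(x)+\Theta(y)-Q&\leq3\zeta/2,\label{eq:Y1}\\
2\Theta(x)+2\Theta(y)-xy&\leq\zeta-\kappa\min(x,y,1),\label{eq:Y2}\\
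\Psi(x')+\Psi(y')+\Psi(x)+\Psi(y)-Q&\leq12\zeta/5.\label{eq:Y3}
\end{align}
\end{Lem}

\begin{proof}
For a decreasing function $\omega$, let $I_\omega(x,y):=\int_x^\infty(\omega(s)-y)_+\,ds$.
If $\omega$ is an involution of $(0,\infty)$, then the region under its graph is symmetric in the diagonal.
So $I_\omega$ is symmetric, and comparing areas gives Young's inequality in the form
\begin{equation}\label{eq:young}
\int_0^x\omega+\int_0^y\omega-xy+I_\omega(x,y)\leq\int_0^\infty\omega,
\end{equation}
with equality when $y=\omega(x)$.
Both $\psi$ and $\psi+\chi$ are involutions, since their graphs are $e^{-x}+e^{-y}=1$ and $e^{-x}+e^{-y}+e^{-x-y}=1$.
Note also that $Q=x'y'+(x-x')y'+x'(y-y')$.

The left side of \eqref{eq:Y1} is therefore at most
$$(\Psi+\Theta)(x')+(\Psi+\Theta)(y')-x'y'+I_\chi(x',y')+I_\chi(y',x').$$
We have $I_\chi(y',x')\leq I_\psi(y',x')=I_\psi(x',y')$ and $I_\chi+I_\psi\leq I_{\psi+\chi}$.
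So \eqref{eq:Y1} follows from \eqref{eq:young} with $\omega=\psi+\chi$.

For \eqref{eq:Y2}, assume $y\leq x$.
We have $2\Theta(x)\leq\Psi(x)$ and $2\Theta(y)\leq\Psi(y)-y\psi(2y)$.
By \eqref{eq:young}, the left side is at most $\zeta-y\psi(4)$ if $y\leq2$.
If $y\geq2$, it is at most $2\zeta-4<\zeta-1$.

For \eqref{eq:Y3}, put $f(x,y)=2\Psi(x)+2\Psi(y)-xy$.
The left side is at most $f(x',y')+2I_\psi(x',y')$.
If $y'\geq\psi(x')$, the second summand vanishes.
Otherwise \eqref{eq:young} bounds the sum by $2\zeta+x'y'$, which is $2\zeta$ if $x'=0$ and is at most $f(x',\psi(x'))$ if $x'>0$.
So it is enough to bound $f$.
Applying \eqref{eq:young} at $(x/2,y)$ gives
$$f(x,y)\leq2\zeta+2\big(\Psi(x)-\Psi(x/2)\big)=2\zeta+2\big(\Li(s)-\Li(s^2)\big),\qquad s=e^{-x/2}.$$
The last difference vanishes at $s=0$ and $s=1$, and its only critical point in between is $s=(\sqrt5-1)/2$.
By Landen's values \cite{Za}, it equals $\pi^2/10-\pi^2/15=\zeta/5$ there.
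\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Apply \eqref{eq:cont} to every factor of a term of $G_k(q)$, and group the exponents by the index $i$.
For $k=2$, use \eqref{eq:Y3}.
For $k\geq3$, use \eqref{eq:Y1} with $x'=x$, $y'=y$ for $i=1$, use \eqref{eq:Y2} for $2\leq i\leq k-2$, and use \eqref{eq:Y1} for $i=k-1$.
Each term is then at most
\begin{equation}\label{eq:term}
e^{\gamma_k/\eps}\,q^{\sum_i(a_i+b_i)},\qquad\text{where }\gamma_2=12\zeta/5\text{ and }\gamma_k=k\zeta\text{ for }k\geq3.
\end{equation}
Summing, we get $G_k(q)\leq\eps^{-O(1)}e^{\gamma_k/\eps}$.
Take $\eps=\sqrt{(\gamma_k+2\zeta)/n}$ in $\Crit_k(n)\leq q^{-n}(q)_\infty^{-2}G_k(q)$.
This proves the claims for $k=2$ and $k=3$.

Let $k\geq4$. By Lemma \ref{lem:saddle}(b) with $r=k+2$, it suffices to show that $G_k(q)=o((q)_\infty^{-k})$.
Put $\lambda=\log(1/\eps)$.
We may discard any set of terms for which \eqref{eq:term} can be improved by a factor $e^{-\kappa\lambda^2}$, since this factor beats every power of $\eps$.

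The variables form two chains $a_1,b_2,a_3,\dots$ and $b_1,a_2,b_3,\dots$, and consecutive members of a chain are the two sides of a box in \eqref{eq:G}.
By \eqref{eq:Y2} for $i=2$, we may discard the terms with $\min(a_2,b_2)>\lambda^2$.
By symmetry, we may then name the chains $S_1,\dots,S_{k-1}$ and $L_1,\dots,L_{k-1}$ so that $S_2\leq\lambda^2$.

Suppose that $S_i\leq\lambda^l$ and $S_{i\pm1}>\lambda^{l+2}$ for some $l\leq 2k$.
Then $\bx{S_i}{S_{i\pm1}}\leq(1-q)^{-S_i}=e^{O(\lambda^{l+1})}$, whereas the bound from \eqref{eq:cont} that we used for this box is at least $e^{\kappa\lambda^{l+2}}$.
These terms may be discarded too.
We are left with terms in which all $S_i\leq K:=\lambda^{2k}$.

Fix the $S_i$. Let $S'$ and $L'$ be the variables $a',b'$, named so that $S'<S_{k-1}$ and $L'<L_{k-1}$, and fix $S'$ as well.
We use
$$\bx{L_{i-1}}{L_i}\leq1/(q)_{L_i}\quad(2\leq i\leq k-2),\qquad\bx{L_{k-2}}{L_{k-1}}\leq1/(q)_\infty,$$
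together with Euler's identity $\sum_{L\geq0}q^{L(S+1)}/(q)_L=(q)_S/(q)_\infty$.
For $i\leq k-2$, the sum over $L_i$ is at most $(q)_{S_i}/(q)_\infty$.
For $i=1$ its numerator cancels the factor $1/(q)_{S_1}$.
For $i=k-1$, the exponent of $q$ is $L'(S_{k-1}+1)+(L_{k-1}-L')(S'+1)+S_{k-1}$.
So the sum over $L'$ and $L_{k-1}$, including the factor $1/(q)_{S'}$, is at most
$$\frac{(q)_{S_{k-1}}}{(q)_\infty\,(q)_{S'+1}}\leq\frac1{(q)_\infty}.$$
Altogether we obtain at most
$$(q)_\infty^{-k}\prod_{i=2}^{k-2}(q)_{S_i}\prod_{i=2}^{k-1}\bx{S_{i-1}}{S_i}.$$
Since $k\geq4$, each of these boxes has a side $S_i$ with $2\leq i\leq k-2$, and it is at most $(2K)^{S_i}$.
Also $(q)_{S_i}\leq(K\eps)^{S_i}$ and $S_i\geq1$.
So the two products together are at most $\prod_{i=2}^{k-2}(4K^3\eps)^{S_i}\leq4K^3\eps$ for small $\eps$.
There are at most $K^k$ choices for the $S_i$ and $S'$, and $K^{k+3}\eps\to0$.
\end{proof}

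\section{The asymptotics of $\Conv_k(n)$}
\label{sec:five}

We can now prove the two results announced in the introduction.

\begin{Thm}\label{thm:main}
For every $k\geq4$, as $n\to\infty$,
$$\Conv_k(n)\sim 2^{3-k}\,p_{k+2}(n).$$
Moreover $(1-o(1))\,p_5(n)\leq\Conv_3(n)\leq n^{O(1)}p_5(n)$.
In particular, for every $k\geq3$,
$$\log\Conv_k(n)=\pi\sqrt{2(k+2)n/3}+O(\log n).$$
\end{Thm}

\begin{proof}
By Theorem \ref{thm:B}, $4\,\Bo_{k-1}(n)\sim2^{3-k}p_{k+2}(n)$, and $\Bo_j(n)=o(p_{k+2}(n))$ for $j<k-1$.
By Theorem \ref{thm:C} and \eqref{eq:pr}, $\Crit_{k-1}(n)=o(p_{k+2}(n))$ for all $k\geq3$; for $k=3$ this uses $44/15<10/3$.
Now insert these estimates, and the bound of Theorem \ref{thm:C} on $\Crit_k(n)$, in \eqref{eq:up} and \eqref{eq:low}.
\end{proof}

For $k=2$ there is no family $\mathcal B_{k-1}$, and the critical polyominoes dominate.

\begin{Thm}\label{thm:Z}
We have
$$2\sqrt{\frac{\pi^2}{3}-2\Li(-3)}\ \leq\ \liminf_{n\to\infty}\frac{\log\Conv_2(n)}{\sqrt n}\ \leq\ \limsup_{n\to\infty}\frac{\log\Conv_2(n)}{\sqrt n}\ \leq\ \pi\sqrt{\frac{44}{15}}.$$
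The two bounds are $5.354\ldots$ and $5.380\ldots$, while $\pi\sqrt{11/4}=5.209\ldots$. Hence \eqref{eq:GM} is false.
\end{Thm}

\subsection{Proof of Theorem \ref{thm:Z}}

The upper bound follows from \eqref{eq:up} and Theorem \ref{thm:C}, since $8/3<44/15$.
For the lower bound we build Z-convex polyominoes that stay close to a prescribed shape, as is usual for limit shapes of partitions \cite{Ve}.

Fix $I\geq3$ and integers
$$x_0>\dots>x_I=0,\qquad0=y_0<\dots<y_I,\qquad0=w_0<\dots<w_I=W.$$
Choose four monotone paths of cells as follows. Between consecutive prescribed cells they are arbitrary.
\begin{itemize}
\item The Southwest path goes through the cells $(-x_i,-y_i)$, $0\leq i\leq I$.
\item The Northwest path goes through the cells $(-x_i,w_i)$ and $(W-w_i,W+x_i)$, $0\leq i\leq I$.
\item The Southeast path goes through the cells $(W-w_i,-y_i)$ and $(W+y_i,w_i)$, $0\leq i\leq I$.
\item The Northeast path goes from $(W,W+x_0)$ to $(W+y_I,W)$ through the cells $(W+y_{i-1},W+x_i)$, $1\leq i\leq I$.
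\end{itemize}
The cells on or inside these paths form a convex polyomino, which determines the paths.
Let $P$ be this polyomino, with the row of ordinate $0$ prolonged to the left by any number of cells.
It is rising because $w_1<w_{I-1}$.

We claim that $P$ is Z-convex.
Every cell $c\in P$ satisfies $F(c)\geq(W-w_i,w_{i-1})$ for some $1\leq i\leq I$.
Indeed, take $i=1$ if the ordinate of $c$ is non-negative, and $i=I$ if its abscissa is non-negative.
Any other cell satisfies $c\geq(-x_{i-1},-y_i)$ for some $i$, and we use that $(W-w_i,-y_i)$ and $(-x_{i-1},w_{i-1})$ belong to $P$.
Applying $F$ once more, we get
$$F^2(c)\geq(W+y_{i-1},W+x_i).$$
The right side is a cell of the Northeast path, so no cell of $P$ is strictly larger.
The claim follows from Proposition \ref{prop:crit}.

Next we choose the shape. For $0<s<1$ put
$$\xi(s)=\log\frac{1+s}{1-s},\qquad\eta(s)=\log\frac{2-s}s,\qquad w(s)=\frac23\log\frac{2(1+s)}{2-s},$$
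and let $\mu=w(1)$, $y=\xi-w$ and $x=\eta-\mu+w$.
Then $w(0)=y(0)=x(1)=0$, and
\begin{equation}\label{eq:der}
w'=\frac2{(1+s)(2-s)},\qquad-x'=\frac{w'}s,\qquad y'=\frac{w'}{1-s}.
\end{equation}
Since $e^{-\eta}=(1-e^{-\xi})/(1+3e^{-\xi})$, we have
$$J:=\int_0^1\eta\,\xi'\,ds=-\int_0^1\xi\,\eta'\,ds=\int_0^\infty\log\frac{1+3e^{-v}}{1-e^{-v}}\,dv=\frac{\pi^2}6-\Li(-3)=3.5843\ldots.$$

Let $s_0<\dots<s_I$ be the uniform subdivision of $[\delta,1-\delta]$.
Let $x_i$, $y_i$ and $w_i$ be the integer parts of $N(x(s_i)-x(s_I))$, $N(y(s_i)-y(s_0))$ and $N(w(s_i)-w(s_0))$.
We let $N\to\infty$, then $I\to\infty$, then $\delta\to0$.

Before the row is prolonged, $P$ consists of the central square and six regions, each bounded by one of six arcs (the Northwest and Southeast paths give two arcs each).
Its area divided by $N^2$ tends, uniformly in the choice of paths, to
$$\mu^2+2\int_0^1\big(-x'y-x'w+yw'\big)\,ds=2\int_0^1\xi\,(w'-x')\,ds=2J.$$
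Here we used $\int_0^1yw'\,ds=\int_0^1\xi w'\,ds-\mu^2/2$ and $w'-x'=-\eta'$.

The number of choices of paths is a product of binomial coefficients.
Put $\mathsf h(\alpha,\beta)=\alpha\log(1+\beta/\alpha)+\beta\log(1+\alpha/\beta)$.
By Stirling's formula, the logarithm of this number divided by $N$ tends to
$$2\int_0^1\big(\mathsf h(-x',y')+\mathsf h(-x',w')+\mathsf h(y',w')\big)\,ds.$$
The shift of one index in the Northeast path disappears as $I\to\infty$.
By \eqref{eq:der}, the ratios $(-x':y':w')$ equal $(1-s:s:s(1-s))$.
Collecting the logarithms that multiply $-x'$, $y'$ and $w'$, we find that the integrand is
$$-x'\xi+y'\eta+w'(\xi+\eta)=\eta\,\xi'-\xi\,\eta'.$$
So the limit is $4J$.

Thus for every $\tau>0$ and all large $N$, there are at least $e^{(4J-\tau)N}$ polyominoes in the family, each with at most $(2J+\tau)N^2$ cells.
Take $N=\lfloor\sqrt{n/(2J+\tau)}\rfloor$, and prolong the row of ordinate $0$ until the area is exactly $n$.
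The resulting Z-convex polyominoes are distinct.
Letting $\tau\to0$, we obtain
$$\liminf_{n\to\infty}\frac{\log\Conv_2(n)}{\sqrt n}\geq\frac{4J}{\sqrt{2J}}=2\sqrt{\frac{\pi^2}3-2\Li(-3)}.$$
This proves Theorem \ref{thm:Z}. \qed

\begin{Rem}
The shape above was found by solving the Euler--Lagrange equations among the symmetric shapes for which the condition of Proposition \ref{prop:crit} is tight along the whole boundary.
We expect the lower bound in Theorem \ref{thm:Z} to be the true constant, but we have not proved this.
The upper bound counts all $2$-critical polyominoes, including those that are not Z-convex.
\end{Rem}

\end{document}
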